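\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OneExtra}{\textnormal{\textsc{OneExtra}}}
\newcommand{\BlockExt}{\textnormal{\textsc{BlockExtremes}}}
\newcommand{\Heavy}{\textnormal{\textsc{HeavyCells}}}
\newcommand{\Nets}{\textnormal{\textsc{NestedNets}}}

\title{\bf One extra facility suffices for\\ deterministic strategyproof facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents on the real line report their positions, a mechanism opens facilities, and every agent travels to the nearest one. Fotakis and Tzamos proved that, for every $k\ge3$, deterministic anonymous strategyproof mechanisms with $k$ facilities can be arbitrarily far from optimal. We show that a single additional facility removes this impossibility. For every $k\ge2$, we give a deterministic anonymous strategyproof mechanism that opens at most $k+1$ facilities and whose maximum cost is at most $16$ times that of the best $k$ facilities; for the social cost of $n$ agents the factor is $8n$. The mechanism can be run over arbitrary districts, each choosing $O(k)$ representatives, with no change in its outcome. With more facilities, the same approach gives deterministic strategyproof mechanisms that approximate the social cost within $1+\varepsilon$ on the line, and the maximum cost within a constant in every metric space of bounded doubling dimension.
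\end{abstract}

\section{Introduction}

Many collective decisions consist of choosing several outcomes, of which each person will use only one. A region builds a few clinics, or a federation adopts a few standards. The preferences behind such decisions are private, and they are often collected district by district. A good procedure should therefore give nobody a reason to lie, work from a short list of representatives per district, and come close to the best possible outcome.

For a single facility on a line, these requirements are well understood. The median is strategyproof and minimizes the total distance of the agents. Filos-Ratsikas and Voudouris~\cite{FV} studied what happens when each district is first reduced to one representative. They showed that the best \emph{distortion} of a strategyproof mechanism, that is, its worst-case ratio to the optimal social cost, is then $3$ when the facility can be built anywhere. They proposed multiple facilities as a direction for further work.

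That direction is blocked even without districts. Procaccia and Tennenholtz~\cite{PT}, who started the study of \emph{approximate mechanism design without money}, handled two facilities by placing them at the leftmost and rightmost reports. This has ratio $2$ for the maximum cost and $n-2$ for the social cost. Lu \emph{et al.}~\cite{LSWZ} asked for a deterministic mechanism with any bounded ratio for three or more facilities. Fotakis and Tzamos~\cite{FT14} showed that no anonymous one exists, already for three facilities and four agents. Positive results for many facilities have since relied on lotteries, on forbidding agents to use some of the facilities, or on assumptions about the instance.

In this paper we keep the mechanism deterministic, the agents free to use any facility, and the instance arbitrary. We ask instead \emph{how many facilities a strategyproof mechanism needs in order to compete with the best $k$}. To our knowledge, no bound independent of the number of agents was known for any $k\ge3$. We show that $k+1$ are enough.

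\subsection{Our setting and contribution}

There are $n$ agents, each of whom pays her distance to the nearest open facility. The benchmark is always the optimal solution with $k$ facilities, for either the maximum cost or the social cost. All our mechanisms are deterministic, anonymous and strategyproof. We prove the following (see Table~\ref{tab:results}).
\begin{itemize}
\item Our main result is a mechanism on the line, \OneExtra, that opens at most $k+1$ facilities and has distortion at most $16$ for the maximum cost and $8n$ for the social cost. By~\cite{FT14}, for every $k\ge3$ this is the smallest number of facilities with which a deterministic anonymous strategyproof mechanism can have bounded distortion (Section~\ref{sec:one}).
\item The very same outcome can be computed from $O(k)$ representatives per district, for any number of districts of any sizes. If the facilities must be chosen among the representatives, then $4k$ facilities give distortion $2$ for the maximum cost, together with group strategyproofness (Section~\ref{sec:distributed}).
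\item With $O(k\log n+k/\varepsilon)$ facilities, the distortion for the social cost drops to $1+\varepsilon$ (Section~\ref{sec:social}).
\item In a metric space of doubling dimension $d$, and hence in $\RR^d$ under any norm, $2^{O(d)}k$ facilities give distortion $8$ for the maximum cost (Section~\ref{sec:metric}). Without extra facilities, bounded distortion is impossible already for $k=2$ on a star~\cite{FT14}.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Space & Mechanism & Facilities & Maximum cost & Social cost\\
\midrule
Line & any, for $k\ge3$~\cite{FT14} & $k$ & unbounded & unbounded\\
Line & \OneExtra & $k+1$ & $16$ & $8n$\\
Line & \BlockExt & $4k$ & $2$ & $n$\\
Line & \Heavy & $O(k\log n+k/\varepsilon)$ & -- & $1+\varepsilon$\\
Dimension $d$ & \Nets & $2^{O(d)}k$ & $8$ & $4n$\\
\bottomrule
\end{tabular}
\caption{Distortion of deterministic anonymous strategyproof mechanisms against the best $k$ facilities. The last four rows are upper bounds proved here. \OneExtra{} and \BlockExt{} have distributed implementations with $O(k)$ representatives per district.}
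\label{tab:results}
\end{table}

A natural first attempt is to round the agents to the finest grid that the budget allows. This can be manipulated. An agent who hides among the others may make a finer grid affordable, and then use the facility that one of her neighbors receives. We avoid this by refining the grid cell by cell, and letting each refinement depend on the agents who \emph{cannot gain from it}. Roughly, a cell is divided if the agents outside it form fewer than $k$ small clusters. Although every cell is decided separately, the smallest divided cell certifies that the whole instance has few clusters, and this bounds the number of facilities.

This idea alone loses a constant factor in the number of facilities, because a small cluster halfway between two grid points uses both of them. To reach $k+1$ we give each undivided cell an optional facility at its midpoint. The rule that makes it available is chosen so that, whenever a cluster is torn between two facilities, one of the two is already needed by somebody else.

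\subsection{Related work}

Strategyproof rules for one facility on the line were characterized by Moulin~\cite{Moulin}. For two facilities and the social cost, deterministic mechanisms have ratio $\Omega(n)$~\cite{LSWZ}, and the exact bound is $n-2$~\cite{FT14}. Percentile mechanisms~\cite{SBS} are deterministic and strategyproof for every $k$, but their ratio is unbounded for $k\ge3$. Among randomized mechanisms, that of Lu \emph{et al.}~\cite{LSWZ} has social cost ratio $4$ for two facilities. That of Fotakis and Tzamos~\cite{FT16} works for every $k$ on the line, with ratios $2$ for the maximum cost and $n$ for the social cost; our main result matches both up to constant factors, with one more facility in place of the randomness. Recently, Aziz \emph{et al.}~\cite{AMS} obtained a randomized $8$-approximation of the social cost for three facilities; see also Jia~\cite{Jia}. Other work restricts the facilities that an agent may use~\cite{FT13}, or assumes that the instance is perturbation stable~\cite{FP}. Chan \emph{et al.}~\cite{survey} survey the area.

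The distributed model of~\cite{FV} has been extended to other objectives~\cite{FKVZ} and to general metrics~\cite{AFV,Abam}, with a single winner. Deligkas \emph{et al.}~\cite{DKV} consider several facilities, where an agent pays the sum or the maximum of her distances to them, rather than the minimum.

Comparing a mechanism with a slightly weaker optimum is familiar from auction theory~\cite{BK}. Caragiannis \emph{et al.}~\cite{CFFHT} used this approach for assigning agents to given facilities with enlarged capacities. Several of our tools are also standard. Our incentive arguments reason about the set of outcomes that an agent can induce, as in~\cite{LSWZ,FT14}. A hierarchical partition of the line was used in~\cite{FT13} for a deterministic mechanism in the model with opening costs. Summarizing a clustering instance by grids is the basis of coreset constructions~\cite{HM,IMMM}, and our count of facilities in Section~\ref{sec:social} follows the exponential grids of~\cite{HM}.

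\section{Preliminaries}

There are $n$ \emph{agents}, and agent $i$ has a \emph{position} $x_i\in\RR$. We write $\xx=(x_1,\dots,x_n)$ for the profile and $S=\{x_1,\dots,x_n\}$ for the set of distinct positions. A \emph{mechanism} maps each profile to a finite set $F\subseteq\RR$ of facilities. It is \emph{anonymous} if permuting the agents does not change $F$. The \emph{cost} of agent $i$ is $\min_{y\in F}|x_i-y|$.

In the distributed setting, the agents are partitioned into \emph{districts} of arbitrary sizes. A \emph{distributed mechanism} first chooses a set of representatives for each district, using only the positions in that district. It then chooses $F$ using only the representatives. This is the model of~\cite{FV}, with several representatives and facilities. Their main variant requires the facilities to be representatives, while their \emph{proxy} variant does not.

\subsection{The distortion of mechanisms}

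The \emph{maximum cost} $\MC$ and the \emph{social cost} $\SC$ are the maximum and the sum of the costs of the agents. Fix an integer $k\ge2$, and let $\OPT_{\MC}$ and $\OPT_{\SC}$ be their smallest values over all sets of $k$ facilities. A mechanism has \emph{distortion} at most $\rho$ for an objective if, on every profile, the value of its outcome is at most $\rho$ times this optimum. The distortion is \emph{bounded} if $\rho$ can be taken to depend only on $n$ and $k$. Since $\MC\le\SC\le n\cdot\MC$, this notion is the same for both objectives.

Let $\Delta$ be the smallest number such that $S$ can be partitioned into at most $k$ \emph{clusters} of diameter at most $\Delta$. Note that $\Delta>0$ when $|S|>k$.

\begin{lemma}\label{lem:delta}
In any metric space, if a mechanism always gives every agent cost at most $c\Delta$, then its distortion is at most $2c$ for the maximum cost and at most $cn$ for the social cost.
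\end{lemma}

\begin{proof}
Group the positions by their nearest facility in an optimal solution. The distance between two positions in a group is at most the sum of their costs. Hence $\Delta\le2\,\OPT_{\MC}$ and $\Delta\le\OPT_{\SC}$.
\end{proof}

\subsection{Strategyproofness}

A mechanism is \emph{strategyproof} if no agent can lower her cost, measured from her true position, by changing only her own report. It is \emph{group strategyproof} if no set of agents can change their reports so that all of them lower their costs. If an agent at $x$ misreports, then the new set of positions $S'$ satisfies
\begin{equation}\label{eq:deviation}
S\setminus\{x\}\subseteq S'.
\end{equation}
The following is the only external result we use, and we need it only to show that the extra facility cannot be dropped.

\begin{theorem}[Fotakis and Tzamos~\cite{FT14}]\label{thm:FT}
For every $k\ge3$, no deterministic anonymous strategyproof mechanism that opens $k$ facilities on the line has bounded distortion, even for $n=k+1$ agents.
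\end{theorem}

\subsection{Cells and windows}

A \emph{scale} is a number $2^j$ with $j\in\ZZ$. A \emph{cell} is an open interval $(aL,(a+1)L)$, where $a\in\ZZ$ and $L$ is a scale. Any two cells are disjoint or nested. For a cell $C=(p,q)$ with length $|C|=L$ and midpoint $m$, we name the following open intervals:
\begin{itemize}
\item the two \emph{halves} $(p,m)$ and $(m,q)$, which are cells and have $C$ as their \emph{parent};
\item the two \emph{flanks} $(p,q-L/4)$ and $(p+L/4,q)$;
\item the \emph{core} $(p+L/4,q-L/4)$.
\end{itemize}
The flanks cover $C$ and intersect in the core. The core consists of the points that are strictly closer to $m$ than to both endpoints.

An \emph{$L$-window} is an interval $[aL/16,(a+2)L/16)$ with $a\in\ZZ$. For a finite set $T$, let $N_L(T)$ be the smallest number of $L$-windows that cover $T$. Three facts follow from the definition.
\begin{itemize}
\item[(W1)] Two points of an $L$-window are at distance less than $L/8$.
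\item[(W2)] Every finite set of diameter at most $L/16$ lies in an $L$-window.
\item[(W3)] Every $L$-window lies in a $2L$-window, so $N_{2L}(T)\le N_L(T)$.
\end{itemize}
Clearly, $N_L(T)$ does not decrease when points are added to $T$.

\section{A mechanism with one extra facility}\label{sec:one}

If $|S|\le k$, then \OneExtra{} opens a facility at every point of $S$. Otherwise, it proceeds in three steps.

\medskip\noindent
\textbf{Step 1: cells.} A cell $C$ of length $L$ is \emph{divisible} if at least one of the following holds:
\begin{itemize}
\item[(D1)] $N_L(S\setminus C)\le k-2$;
\item[(D2)] $N_L(S\setminus H)\le k-1$ for some half $H$ of $C$.
\end{itemize}
A cell is \emph{terminal} if it is not divisible but its parent is.

\medskip\noindent
\textbf{Step 2: available points.} The endpoints of every terminal cell are \emph{available}. The midpoint of a terminal cell $C$ of length $L$ is available if at least one of the following holds:
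\begin{itemize}
\item[(A1)] every point of $S\cap C$ lies in the core of $C$;
\item[(A2)] $N_L(S\setminus J)\le k-1$ for some flank $J$ of $C$.
\end{itemize}

\noindent
\textbf{Step 3: facilities.} Every position in $S$ is \emph{assigned} to its nearest available point. A tie between an endpoint and a midpoint goes to the endpoint, and a tie between two endpoints goes to the left one. A facility is opened at each point to which some position is assigned.

\medskip
The mechanism depends only on $S$, so it is anonymous. The cost of a truthful agent is her distance to the nearest available point. The next lemma shows that the three steps are well defined.

\begin{lemma}\label{lem:tiling}
Suppose that $|S|>k$. Every divisible cell $C$ satisfies $N_{|C|}(S\setminus C)\le k-1$, and its parent is divisible. All sufficiently long cells are divisible, and no sufficiently short cell is. Consequently, the terminal cells are the maximal non-divisible cells, they have finitely many different lengths, and their closures cover $\RR$.
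\end{lemma}

\begin{proof}
Each of (D1) and (D2) implies the inequality. By (W3), the parent of $C$ then satisfies (D2) with $H=C$. If $L$ is at least $16$ times the diameter of $S$, then $N_L(S)=1\le k-1$, so all cells of length $L$ are divisible. If $L$ is less than the smallest distance between points of $S$, then every cell of length $L$ and every $L$-window contains at most one point of $S$. In that case $N_L(S\setminus C)\ge k$, so $C$ is not divisible.
\end{proof}

We will use the following observation twice.

\begin{lemma}\label{lem:near}
Let $C$ be a cell of length $L$ that violates \textnormal{(D1)} for $S$. Let $T\supseteq S\setminus C$ be a finite set with $N_L(T)\le k-1$. Then every point of $T\cap C$ is at distance less than $L/8$ from an endpoint of $C$.
\end{lemma}

\begin{proof}
Cover $T$ by at most $k-1$ $L$-windows. Since $S\setminus C$ cannot be covered by $k-2$ of them, each contains a point outside $C$. The claim follows from (W1).
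\end{proof}

\subsection{Incentives}

\begin{theorem}\label{thm:sp}
\OneExtra{} is strategyproof.
\end{theorem}

\begin{proof}
Suppose that an agent at $x$ has cost $c$ when truthful. Suppose also that a misreport produces a set of positions $S'$ and a facility $y$ with $|x-y|<c$. Then $c>0$, so $|S|>k$ and $x$ is not available for $S$. Hence $x$ lies in a cell $C=(p,q)$ that is terminal for $S$; let $L$ be its length and $m$ its midpoint. Since $p$ and $q$ are available,
\begin{equation}\label{eq:gain}
|x-y|<c\le\min\{x-p,\ q-x\}.
\end{equation}
In particular, $y\in C$. There are three cases.

\medskip\noindent
\underline{Case 1: $|S'|\le k$.}
By~\eqref{eq:deviation}, $S'=S\setminus\{x\}$ and $|S|=k+1$. The facility $y$ belongs to $S'$, so $S\setminus\{x,y\}$ has $k-1$ points. If $x$ and $y$ were in the same half of $C$, then $C$ would satisfy (D2) for $S$. Hence $m$ lies weakly between $x$ and $y$, and $|x-m|\le|x-y|$. By~\eqref{eq:gain}, $x$ is in the core. A flank that contains $y$ therefore contains $x$ too, and (A2) holds for $S$. Thus $m$ is available and $c\le|x-m|\le|x-y|$, a contradiction.

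\medskip\noindent
\underline{Case 2: $|S'|>k$ and $C$ is not divisible for $S'$.}
Then $C$ lies in a cell that is terminal for $S'$, and $y$ must be the midpoint of that cell. Since $C$ does not contain the midpoint of any longer cell, $C$ itself is terminal for $S'$ and $y=m$. So $C$ satisfies (A1) or (A2) for $S'$. By~\eqref{eq:gain}, $x$ lies in the core, and hence in both flanks. By~\eqref{eq:deviation}, the same condition then holds for $S$. Thus $y$ is available for $S$, a contradiction.

\medskip\noindent
\underline{Case 3: $|S'|>k$ and $C$ is divisible for $S'$.}
Since $S\setminus C\subseteq S'\setminus C$, condition (D1) fails for $S'$. So $N_L(S'\setminus H)\le k-1$ for some half $H$. We take $H=(p,m)$ and write $H'=(m,q)$; the other choice is symmetric. We have $x\notin H$, since otherwise $S\setminus H\subseteq S'\setminus H$ and $C$ would be divisible for $S$. Hence $x\ge m$.

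We claim that $c\le x-m$. If $x\ge q-L/4$, then $c\le q-x\le x-m$. Otherwise $x$ lies in the flank $J=(p,q-L/4)$, and $S\setminus J\subseteq S'\setminus H$. Then (A2) holds for $S$ and $m$ is available, which proves the claim. Together with~\eqref{eq:gain}, the claim shows that both $x$ and $y$ lie in $H'$.

Since $x\in H'$ and $C$ violates (D2) for $S$,
\[
N_{L/2}(S'\setminus H')\ \ge\ N_L(S\setminus H')\ \ge\ k.
\]
By Lemma~\ref{lem:tiling}, $H'$ is not divisible for $S'$, so it is terminal for $S'$. Therefore $y$ is the midpoint of $H'$. As a facility is opened there, $S'$ has a point in the core of $H'$, which is $(m+L/8,\,q-L/8)$. This contradicts Lemma~\ref{lem:near} applied to $T=S'\setminus H$.
\end{proof}

\subsection{Bounding the number of facilities}

Assume that $|S|>k$. Consider all cells that are divisible, or are terminal and satisfy (A2). By Lemma~\ref{lem:tiling} there is a shortest one. Call it $P$, and let $\ell$ be its length. Then:
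\begin{itemize}
\item[(P1)] every terminal cell has length at least $\ell/2$, and at least $\ell$ if it satisfies (A2);
\item[(P2)] $N_\ell(S\setminus P)\le k-1$.
\end{itemize}
We first account for a part of $P$. This is where the extra facility is spent.

\begin{lemma}\label{lem:special}
There is an interval $U$ such that, if the positions in $U$ are assigned to $u$ different points, then $u+N_\ell(S\setminus U)\le k+1$.
\end{lemma}

\begin{proof}
If $P$ is terminal, let $U$ be a flank given by (A2). Its positions are assigned to the midpoint of $P$ and one endpoint, so $u\le2$, while $N_\ell(S\setminus U)\le k-1$.

Otherwise $P$ is divisible. By the choice of $P$, its halves are terminal and violate (A2). In each half, either all positions are assigned to the midpoint of that half, or all are assigned to its endpoints. So each half uses at most one point other than the midpoint of $P$. If (D2) holds, let $U$ be the half that it provides; then $u\le2$ and $N_\ell(S\setminus U)\le k-1$. If (D1) holds, let $U=P$; then $u\le3$ and $N_\ell(S\setminus U)\le k-2$.
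\end{proof}

Partition $S\setminus U$ into $N_\ell(S\setminus U)$ \emph{groups}, each contained in an $\ell$-window. A group is \emph{torn} if its positions are not all assigned to the same point.

\begin{lemma}\label{lem:torn}
A torn group is assigned to exactly two points. At least one of them is also used by a position of $S$ that belongs to no torn group.
\end{lemma}

\begin{proof}
The convex hull of a torn group contains the point $b$ halfway between two consecutive available points. By (W1), all positions of the group are at distance less than $\ell/8$ from $b$. By (P1), consecutive available points are at least $\ell/4$ apart. So the group lies strictly between these two points and is assigned to exactly these two. In particular, it lies in a terminal cell $C=(p,q)$; let $L$ be its length and $m$ its midpoint.

\medskip\noindent
\underline{Case 1: $m$ is not available.}
The group uses $p$ and $q$. Since (A1) fails, there is a position $z\in C$ with $|z-m|\ge L/4\ge\ell/8$. Every torn group in $C$ lies at distance less than $\ell/8$ from $m$, so $z$ belongs to none. It is assigned to $p$ or $q$, as required.

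\medskip\noindent
\underline{Case 2: $m$ is available.}
Under (A1) all positions in $C$ would be assigned to $m$, and the group would not be torn. So (A2) holds, and $L\ge\ell$. We take the flank in (A2) to be $J=(p,q-L/4)$; the other choice is symmetric.

The positions in $C$ that are assigned to $q$ are those in $C\setminus J$. By Lemma~\ref{lem:near} with $T=S\setminus J$, they all lie in $(q-L/8,q)$. They are thus more than $\ell/8$ away from $q-L/4$, the point halfway between $m$ and $q$. Hence no group is torn between $m$ and $q$, and our group uses $p$ and $m$.

Since $C$ violates (D2), we have $N_L(S\setminus(p,m))\ge k>N_L(S\setminus J)$. So there is a position $z\in[m,q-L/4)$. It is assigned to $m$. All torn groups in $C$ lie in $(p,m)$, so $z$ belongs to none of them.
\end{proof}

\begin{theorem}\label{thm:count}
\OneExtra{} opens at most $k+1$ facilities.
\end{theorem}

\begin{proof}
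This is clear if $|S|\le k$. Otherwise, the positions in $U$ use $u$ facilities, and every group that is not torn uses one. By Lemma~\ref{lem:torn}, each torn group adds at most one facility to these. The total is at most $u+N_\ell(S\setminus U)$, which is at most $k+1$ by Lemma~\ref{lem:special}.
\end{proof}

\subsection{Bounding the distortion}

\begin{theorem}\label{thm:distortion}
The distortion of \OneExtra{} is at most $16$ for the maximum cost and at most $8n$ for the social cost.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delta}, it suffices to show that every agent has cost at most $8\Delta$. Consider an agent at $x$ with positive cost. She lies in a terminal cell $C$, of length $L$ and with midpoint $m$. If $L<16\Delta$, her cost is at most $L/2<8\Delta$.

Suppose that $L\ge16\Delta$. Partition $S$ into at most $k$ clusters of diameter at most $\Delta$, and let $Q$ be the cluster of $x$. By (W2), $N_L(S\setminus Q)\le k-1$. If the convex hull of $Q$ contains an endpoint of $C$, the cost of the agent is at most $\Delta$. Otherwise $Q\subseteq C$. Since (D2) fails, $Q$ is not contained in a half, so its convex hull contains $m$. Then $Q$ lies in the core, (A2) holds, and $m$ is available. The cost is again at most $\Delta$.
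\end{proof}

Theorems~\ref{thm:sp}, \ref{thm:count} and~\ref{thm:distortion}, together with Theorem~\ref{thm:FT}, determine the exact threshold.

\begin{corollary}
For every $k\ge3$, a deterministic anonymous strategyproof mechanism on the line that opens at most $B$ facilities and has bounded distortion for all $n$ exists if and only if $B\ge k+1$.
\end{corollary}

\section{Mechanisms for the distributed setting}\label{sec:distributed}

We now show that a few representatives per district carry all the information that \OneExtra{} needs. For a scale $h$, an \emph{$h$-block} is an interval $[ah,(a+1)h)$ with $a\in\ZZ$. The \emph{$h$-extremes} of a finite set are its leftmost and rightmost points in each $h$-block that it meets. The $h$-extremes meet the same $(h/2)$-blocks as the whole set.

For an integer $R\ge2$ and a finite set $T$, define $E_R(T)$ as follows. If $|T|\le R$, then $E_R(T)=T$. Otherwise, let $h$ be the smallest scale such that $T$ meets at most $R$ $h$-blocks, and let $E_R(T)$ be the set of $h$-extremes of $T$. This scale exists, because $T$ meets at most two blocks at large scales and $|T|$ blocks at small ones. In both cases $|E_R(T)|\le2R$.

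A district whose set of positions is $S_j$ chooses $E_R(S_j)$ as its representatives. Let $\widehat S\subseteq S$ be the set of all representatives.

\begin{lemma}\label{lem:extremes}
If $S$ meets at most $R$ $h$-blocks, then $\widehat S$ contains the $h$-extremes of $S$.
\end{lemma}

\begin{proof}
Let $x$ be an $h$-extreme of $S$, and let $x\in S_j$. If $|S_j|\le R$, then $x$ is a representative. Otherwise the district uses a scale $h_j\le h$, since $S_j$ meets at most $R$ $h$-blocks. The $h_j$-block of $x$ lies in its $h$-block, so $x$ is an $h_j$-extreme of $S_j$.
\end{proof}

\subsection{The proxy model}

\begin{theorem}\label{thm:proxy}
Let $R=4k+28$. For every partition into districts, \OneExtra{} has the same outcome on $\widehat S$ as on $S$. Hence there is a strategyproof distributed mechanism with at most $8k+56$ representatives per district, at most $k+1$ facilities, and the distortion bounds of Theorem~\ref{thm:distortion}.
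\end{theorem}

\begin{proof}
If $|S|\le k$, then $\widehat S=S$. Otherwise, let $P$ and $\ell$ be as in Section~\ref{sec:one}, and put $h=\ell/32$. An $\ell$-window consists of four $h$-blocks, and $P$ meets $32$ of them. By (P2), $S$ meets at most $4(k-1)+32=R$ $h$-blocks. So $\widehat S$ contains the $h$-extremes of $S$.

Call the sets $\{ah\}$ and $(ah,(a+1)h)$, for $a\in\ZZ$, \emph{atoms}. It follows that $S$ and $\widehat S$ meet the same atoms. For $L\ge\ell/2$, every $L$-window is a union of atoms, and so is every cell of length $L$, together with its halves, flanks and core. Therefore each of (D1), (D2), (A1) and (A2) has the same truth value for $S$ and $\widehat S$ on all cells of length at least $\ell/2$. In particular, no cell of length $\ell/2$ is divisible for either set.

Next, $|\widehat S|>k$. Indeed, if all points of $\widehat S$ are multiples of $h$, then $\widehat S=S$. Otherwise some point of $\widehat S$ lies in a half of a cell of length $\ell/2$, and $|\widehat S|\le k$ would make that cell satisfy (D2).

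Thus the mechanism performs its three steps on both sets, with the same terminal cells and the same available points. A point halfway between consecutive available points is a multiple of $\ell/8$, so all points of an atom are assigned to the same place. The outcomes coincide.
\end{proof}

\subsection{Choosing among the representatives}

If the facilities have to be representatives, the rule used inside the districts can also be used over them. Let \BlockExt{} be the mechanism that takes $R=2k$ and opens facilities at $E_{2k}(\widehat S)$.

\begin{theorem}
\BlockExt{} is group strategyproof and opens at most $4k$ facilities. Its outcome does not depend on the partition into districts. Its distortion is at most $2$ for the maximum cost and at most $n$ for the social cost.
\end{theorem}

\begin{proof}
If $|S|\le2k$, the outcome is $S$ and all costs are zero. Otherwise, let $h$ be the scale that defines $E_{2k}(S)$. By Lemma~\ref{lem:extremes}, $E_{2k}(S)\subseteq\widehat S\subseteq S$. So $\widehat S$ meets at most $2k$ $h$-blocks and more than $2k$ $(h/2)$-blocks, and it has the same $h$-extremes as $S$. The outcome is therefore $E_{2k}(S)$.

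At the scale in $[\Delta,2\Delta)$, each of the $k$ clusters meets at most two blocks. Hence $h<2\Delta$. Every agent lies between two facilities of her $h$-block, so her cost is at most $h/2<\Delta$, and Lemma~\ref{lem:delta} applies.

Finally, suppose that all members of a coalition gain from a misreport that produces the set $S'$. They have positive costs, so none of them is at a point of $E_{2k}(S)$, and $E_{2k}(S)\subseteq S'$. Then $S'$ meets more than $2k$ $(h/2)$-blocks, so its scale is at least $h$. Every facility opened for $S'$ is thus an $h$-extreme of $S'$. A member lies strictly between the two $h$-extremes $a<b$ of $S$ in her block. Since $a,b\in S'$, no facility is opened in $(a,b)$. She does not gain, a contradiction.
\end{proof}

\section{Extensions and open problems}

\subsection{Almost optimal social cost}\label{sec:social}

The mechanisms above ignore how many agents share a position, which is why their bounds for the social cost are linear in $n$. We now take these numbers into account. Fix $\varepsilon\in(0,1]$. For a cell $C$, let $n(C)$ be the number of agents in $C$, and let $\OPT_{-C}$ be the optimal social cost of the agents outside $C$ with $k$ facilities. Call $C$ \emph{heavy} if
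\[
n(C)\cdot|C|\ \ge\ \frac{\varepsilon}{k}\cdot\OPT_{-C},
\]
and \emph{light} otherwise. The parent of a heavy cell is heavy.

If $|S|\le k+1$, then \Heavy{} opens $S$. Otherwise, all sufficiently short cells are light, because at least $k+1$ distinct positions lie outside them. All sufficiently long cells that contain an agent are heavy. For each agent with $x_i\ne0$, let $C_i$ be the shortest heavy cell containing $x_i$, and open a facility at the point nearest to $x_i$ among the endpoints and the midpoint of $C_i$, breaking ties to the left. If some agent is at $0$, open a facility there too.

\begin{theorem}
\Heavy{} is strategyproof, opens $O(k\log n+k/\varepsilon)$ facilities, and has distortion at most $1+\varepsilon$ for the social cost.
\end{theorem}

\begin{proof}
We may assume that $|S|\ge k+2$. A cell that contains an endpoint or the midpoint of $C_i$ contains $C_i$, so it is heavy. Also, no cell contains $0$. Hence no facility lies in a light cell. An agent who is neither at $0$ nor at the midpoint of $C_i$ lies in a half $H_i$ of $C_i$. This is a maximal light cell, and her cost is her distance to its nearest endpoint. Any two of the cells $H_i$ are equal or disjoint. All other agents have cost zero.

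\medskip\noindent
\underline{Incentives.}
A misreport by agent $i$ cannot increase $n(H_i)$ or decrease $\OPT_{-H_i}$, so $H_i$ stays light. If at least $k+2$ distinct positions remain, no facility is opened in $H_i$. The same holds if at most $k+1$ remain: lightness implies $\OPT_{-H_i}>0$, so $k+1$ of them lie outside $H_i$. Thus she does not gain.

\medskip\noindent
\underline{Distortion.}
Fix an optimal solution. If $H_i$ contains none of its facilities, agent $i$ pays at most what she pays in that solution. At most $k$ different cells $H_i$ contain an optimal facility. The agents in each of them pay at most $n(H_i)|H_i|<(\varepsilon/k)\OPT_{\SC}$ in total. The social cost is thus at most $(1+\varepsilon)\OPT_{\SC}$.

\medskip\noindent
\underline{Number of facilities.}
Let $C^*$ minimize $n(C)|C|$ over the heavy cells, and let $\lambda>0$ be the minimum. Let $Z$ consist of $k$ optimal facilities for the agents outside $C^*$ and one point of $C^*$. If $d_i$ is the distance from $x_i$ to $Z$, then
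\[
\sum_i d_i\ \le\ D:=(k/\varepsilon+1)\lambda .
\]
In particular, all agents lie in the intervals $[z-D,z+D]$ with $z\in Z$. Each such interval meets at most three disjoint cells longer than $D$, and contains at most two midpoints of cells longer than $2D$. So the agents with $|C_i|>2D$ account for $O(k)$ facilities.

It remains to count the heavy cells of length at most $2D$, each of which accounts for at most three facilities. A heavy cell has length at least $\lambda/n$, so only $O(\log(nk/\varepsilon))$ lengths occur. For each length $L$, at most $3(k+1)$ cells are at distance less than $L$ from $Z$. In any other heavy cell $C$, every agent has $d_i\ge|C|$. The lengths of such cells containing $x_i$ sum to at most $2d_i$, so the sum of $n(C)|C|$ over these cells is at most $2D$. There are therefore at most $2D/\lambda=O(k/\varepsilon)$ of them. Since $k<n$ and $\log(1/\varepsilon)\le1/\varepsilon$, the total is $O(k\log n+k/\varepsilon)$.
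\end{proof}

\subsection{Beyond the line}\label{sec:metric}

Let the agents and facilities lie in a metric space $(X,\delta)$ of \emph{doubling dimension} $d$, meaning that every closed ball $B(y,r)$ can be covered by $2^d$ balls of radius $r/2$. Independently of the reports, fix sets $Y_r\subseteq X$, one for each scale $r$, with three properties: $Y_{2r}\subseteq Y_r$; distinct points of $Y_r$ are at distance at least $r$; and every point of $X$ is within distance $2r$ of $Y_r$. To obtain them, take a maximal $1$-separated set $Y_1$. Then repeatedly pass to maximal separated supersets for smaller scales, and to maximal separated subsets for larger ones.

A point $y\in Y_r$ is \emph{$r$-available} if $S\setminus B(y,10r)$ can be partitioned into at most $k-1$ sets of diameter at most $r$. It is \emph{available} if it is $r$-available for some $r$. If $|S|\le k$, then \Nets{} opens $S$. Otherwise it opens, for each position, the nearest available point, with ties broken by a fixed order on $X$.

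\begin{theorem}
\Nets{} is strategyproof and opens at most $2^{8d}k$ facilities. Its distortion is at most $8$ for the maximum cost and at most $4n$ for the social cost.
\end{theorem}

\begin{proof}
Assume that $|S|>k$. All points of $Y_r$ are $r$-available for large $r$, and none is for small $r$. Let $s$ be the smallest scale with an $s$-available point. All available points lie in $Y_s$, which has finitely many points in every ball, so the mechanism is well defined.

\medskip\noindent
\underline{Distortion.}
Suppose that $S$ can be partitioned into at most $k$ sets of diameter at most a scale $r$. For $x\in S$, take $y\in Y_r$ with $\delta(x,y)\le2r$. The ball $B(y,10r)$ contains the part of $x$, so $y$ is $r$-available. Hence all costs are at most $2r$. Taking $r\in[\Delta,2\Delta)$ bounds them by $4\Delta$, and Lemma~\ref{lem:delta} applies.

\medskip\noindent
\underline{Number of facilities.}
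Since some point is $s$-available, $S$ is covered by $k$ balls of radius $10s$. By the previous paragraph with $r=32s$, all costs are at most $64s$. So the facilities lie in $k$ balls of radius $74s$. Each of these is covered by $2^{8d}$ balls of radius less than $s/2$, which contain at most one point of $Y_s$ each.

\medskip\noindent
\underline{Incentives.}
Suppose that an agent at $x$ misreports, producing the set $S'$, and that a facility is opened at $y$. Write $t=\delta(x,y)$. If $|S'|>k$, let $r$ be a scale for which $y$ is $r$-available for $S'$. If $|S'|\le k$, then $y\in S'=S\setminus\{x\}$, so $t>0$, and we put $r=0$. In both cases, by~\eqref{eq:deviation}, the set
\[
S\setminus\big(B(y,10r)\cup\{x\}\big)
\]
can be partitioned into at most $k-1$ sets of diameter at most $r$.

If $t\le10r$, then $r>0$ and $y$ is $r$-available for $S$ as well. Otherwise, let $r'$ be the scale in $(t/4,t/2]$, and take $y'\in Y_{r'}$ with $\delta(x,y')\le2r'\le t$. Then $r'>r$ and $\delta(y',y)+10r<2r'+2t<10r'$. So $B(y',10r')$ contains both $B(y,10r)$ and $x$, and $y'$ is $r'$-available for $S$. In either case, the truthful cost of the agent is at most $t$.
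\end{proof}

\subsection{Other directions}

We have determined the number of facilities that deterministic anonymous mechanisms need on the line, but not the best distortion at that threshold. The constant $16$ has not been optimized, and we do not know whether a linear bound for the social cost is unavoidable with $k+1$ facilities. More generally, can a deterministic strategyproof mechanism approximate the social cost within a constant using a number of facilities that does not depend on $n$? Beyond the line, it would be interesting to know whether $k+O(1)$ facilities suffice in the plane, and whether any function of $k$ suffices in all metric spaces.

\end{document}
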